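\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\TV}{D_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Wass}{\mathcal{W}_2}
\newcommand{\Nslc}{N_{\mathrm{SLC}}}

\title{Log-Concave Reductions for Score-Based Sampling\\
via a Single Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Access to the scores of Gaussian-smoothed versions of a density can make
sampling much cheaper. Wainwright (2026) showed that, with such access, a
strongly log-concave target with condition number $\kappa$ reduces to at
most $2+\log_2\kappa$ sampling problems with condition number at most $2$,
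with error guarantees in total variation, KL divergence and Wasserstein
distance. We give a simpler proof of this theorem, with the same constants.
The noise variance is doubled at each step, and one coupling of two Langevin
diffusions controls both the curvature of the sub-problems and the
propagation of Wasserstein error. The Brascamp--Lieb, Cram\'er--Rao,
log-Sobolev and Talagrand inequalities are no longer invoked, and there is
no recursion for the stepsizes or the Hessians.
\end{abstract}

\section{Introduction}

The cost of sampling from a density $p$ on $\R^d$ depends on what one may ask
about it. A standard test case is an \emph{$(m,M)$-strongly log-concave}
(SLC) density, meaning a twice differentiable one with
$mI\preceq-\nabla^2\log p\preceq MI$ everywhere, where $0<m\le M<\infty$.
The usual samplers query the score $\nabla\log p$, and their cost is
polynomial in the condition number $\kappa=M/m$.

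\paragraph{Log-concave reductions:}
Diffusion models also supply the scores of noisy versions of $p$.
\citet{Wai26} proved that these bring the dependence on $\kappa$ down to a
logarithm. His scheme adds noise in about $\log_2\kappa$ stages, and then
removes it one stage at a time. Each removal is a well-conditioned SLC
problem, which can be handed to any sampler.

His proof has three analytic parts. The Brascamp--Lieb inequality bounds the
Hessians from below, and the Cram\'er--Rao inequality bounds them from above;
both bounds are carried by induction along an adaptive stepsize recursion.
Wasserstein stability is then obtained from the Bakry--\'Emery criterion, the
Otto--Villani theorem, a KL computation in an exponential family, and a
second use of Brascamp--Lieb.

\paragraph{Our contributions:}
We prove the same theorem (Theorem~\ref{thm:slc} below) from one estimate in
place of these three. Two observations make this possible.
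\begin{itemize}
\item \emph{Stability already implies the lower Hessian bound.} The
Wasserstein guarantee uses the fact that the backward kernel is a
contraction, and a short coupling shows this directly. The mean of the kernel
is then a contraction too. By Tweedie's formula, this is exactly the required
lower bound.
\item \emph{A sharp upper Hessian bound is unnecessary.} Any density smoothed
with Gaussian noise of variance $\sigma^2$ has negative log Hessian at most
$\sigma^{-2}I$, because covariance matrices are positive semidefinite. If the
noise variance doubles at each step, this bound gives condition number $2$.
It depends only on the current noise level, so nothing has to be tracked from
round to round.
\end{itemize}
Beyond basic properties of the three distances, the only outside fact that we
use is that a Langevin diffusion preserves its target density. For
completeness, we also cover Wainwright's companion theorem on multi-modal
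targets. There we follow his argument, and simplify only the bound on the
trajectory length.

\subsection{Related work}

\citet{Hua24} split a reverse diffusion into SLC sub-problems. The black-box
formulation, the logarithmic bound, and all the statements in
Section~\ref{sec:results} are due to \citet{Wai26}. We also follow his way of
rescaling the target and of adding up errors. Logarithmic or polylogarithmic
dependence on $\kappa$ has since been obtained by \citet{Liu26} for Gaussian
targets, and by \citet{Bec26} for Gaussian and SLC targets. Those results
concern particular algorithms. We know of no earlier proof of the black-box
reduction other than the original one.

The estimates in our proof are individually known. Wasserstein contraction of
the backward kernel underlies the analysis of the proximal sampler by
\citet{LST21}; see also \citet{CCSW22}. The synchronous coupling by which we
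prove it is standard, and appears in greater generality in
\citet[Section~2]{KMP24}. Preservation of strong log-concavity under Gaussian
smoothing goes back to \citet{BL76}, and reading covariance bounds off
Langevin dynamics is in the spirit of \citet{HS94}. The bound $\sigma^{-2}I$
appears in \citet[Lemma~1.3]{EL18}, and geometric noise levels were used by
\citet{SE19}. What we add is that the coupling alone, together with a
doubling schedule, yields the entire theorem. None of these results is
assumed below.

\subsection{Tweedie structure of one noising step}

Let $U$ be a random vector in $\R^d$, let $W\sim N(0,I)$ be independent of
it, and set
\begin{equation}\label{eq:step}
V=aU+bW,\qquad\text{where } a,b>0 \text{ and } a^2+b^2=1.
\end{equation}
Write $H_V=-\nabla^2\log p_V$, and similarly for $U$. By Bayes' rule, the
conditional law $P(\cdot\mid v)$ of $U$ given $V=v$ is the law of $U$
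reweighted by $\exp\{-\|v-au\|^2/(2b^2)\}$. Let $\mu(v)$ be its mean.

\paragraph{Forward Hessian:}
We have $p_V(v)\propto\E\exp\{-\|v-aU\|^2/(2b^2)\}$. The Gaussian kernel has
bounded derivatives, so we may differentiate under the expectation. This
gives Tweedie's formula $-\nabla\log p_V(v)=(v-a\mu(v))/b^2$
\citep[see][]{Efr11}. Differentiating once more gives
\begin{equation}\label{eq:forward}
H_V(v)=\frac{I-a\nabla\mu(v)}{b^2},
\qquad\text{where}\quad
\nabla\mu(v)=\frac{a}{b^2}\cov(U\mid V=v)\succeq0.
\end{equation}

\paragraph{Backward Hessian:}
If $U$ has a positive, twice differentiable density, then $P(\cdot\mid v)$
has score $\nabla\log p_U(u)+a(v-au)/b^2$. Evaluating it takes one query to
the score of $U$. Its negative log Hessian is
\begin{equation}\label{eq:backward}
-\nabla_u^2\log P(u\mid v)
=H_U(u)+\frac{a^2}{b^2}I
=\big(H_U(u)-I\big)+\frac{1}{b^2}I.
\end{equation}

\section{Statement of main results}\label{sec:results}

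Both results concern a forward trajectory
\begin{equation}\label{eq:path}
Y_0=X,\qquad Y_{k+1}=a_kY_k+b_kW_k\quad\text{for }k=0,\dots,K-1,
\end{equation}
with stepsizes $a_k\in(0,1)$, with $b_k=\sqrt{1-a_k^2}$, and with independent
standard Gaussian vectors $W_k$. Let $p_k$ be the law of $Y_k$, and let
$p_{k\mid k+1}$ be the conditional law of $Y_k$ given $Y_{k+1}$. The scores
$\nabla\log p_k$ can be queried. The algorithm samples approximately from
$p_K$, and then from the backward conditionals in turn.

\subsection{Logarithmic reduction for log-concave sampling}

A \emph{black-box SLC sampler} is given the score of an
$(\alpha,2\alpha)$-SLC density $\pi$ and a tolerance $\delta$. After at most
$\Nslc(\delta)$ queries, it returns a sample whose law $q$ satisfies
$D(q,\pi)\le\delta$. Here $D$ is $\TV$, $\KL$ or $\sqrt{\alpha}\,\Wass$,
according to the guarantee sought, and $\Nslc$ is non-increasing.

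\begin{theorem}[Logarithmic reduction; \citealp{Wai26}]\label{thm:slc}
Let $X$ have an $(m,M)$-SLC density $p$, and let $\kappa=M/m$. There is a
trajectory~\eqref{eq:path} with
\[
K+1\le 2+\log_2\kappa
\]
for which $p_K$ and all the conditionals $p_{k\mid k+1}(\cdot\mid y)$, for
$0\le k<K$ and $y\in\R^d$, are SLC with condition number at most $2$.
Moreover, for each $D\in\{\TV,\KL,\sqrt m\,\Wass\}$, any black-box SLC
sampler yields a sample whose law $q$ satisfies $D(q,p)\le\varepsilon$, using
at most
\begin{equation}\label{eq:cost}
(K+1)\,\Nslc\Big(\frac{\varepsilon}{K+1}\Big)
\;\le\;(2+\log_2\kappa)\,\Nslc\Big(\frac{\varepsilon}{2+\log_2\kappa}\Big)
\end{equation}
queries.\footnote{The original statement leaves the base of the last
logarithm unmarked. Its proof gives base $2$.}
\end{theorem}

The proof is in Section~\ref{sec:proofslc}. The theorem is unchanged, so its
consequences for particular samplers carry over. For example, a sampler with
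$\Nslc(\delta)=\widetilde O(\sqrt d\,\mathrm{polylog}(1/\delta))$ gives total
cost $\widetilde O(\sqrt d\,(1+\log\kappa)\,\mathrm{polylog}(1/\varepsilon))$.

\subsection{Multi-modal setting}

Now let $X$ be arbitrary and take $a_0^2=1/2$. The target is the smoothed law
$p_1$. For $k\ge1$, define successively
\begin{equation}\label{eq:adaptive}
B_k=\sup_y\|\cov(X\mid Y_k=y)\|_{\mathrm{op}},\qquad
\lambda_k=4B_k\prod_{\ell<k}a_\ell^2,\qquad
a_k^2=\frac{2\lambda_k+2}{2\lambda_k+3},
\end{equation}
where each $B_k$ is assumed finite. In this setting the black box must accept
condition numbers up to $4$.

\begin{theorem}[Multi-modal reduction; \citealp{Wai26}]\label{thm:multi}
Suppose that $K\ge1$ satisfies $\lambda_K\le1/2$, or equivalently
$\prod_{\ell<K}a_\ell^2\le1/(8B_K)$. Then $p_K$ and the conditionals
$p_{k\mid k+1}$, for $1\le k<K$, are SLC with condition number at most $4$.
Hence $p_1$ can be sampled to accuracy $\varepsilon$ in $\TV$ or $\KL$ with
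at most $K\Nslc(\varepsilon/K)$ queries.\footnote{The original list of
sub-problems also includes $p_{0\mid1}$. That conditional plays no part in
sampling from $p_1$, and it need not be SLC, as a two-point $X$ shows.}
\end{theorem}

\begin{corollary}[\citealp{Wai26}]\label{cor:length}
If $B_k\le B$ for all $k\ge1$, then Theorem~\ref{thm:multi} applies with some
$K\le7(1+B)$.
\end{corollary}

These are proved in Section~\ref{sec:proofmulti} and
Appendix~\ref{app:length}, respectively.

\section{Proofs}

Unrolling the recursion~\eqref{eq:path} shows that each $Y_k$ with $k\ge1$
is obtained from $X$ by a single step of the form~\eqref{eq:step}:
\begin{equation}\label{eq:oneshot}
Y_k=\sqrt{1-\sigma_k^2}\,X+\sigma_kZ_k,
\qquad\text{where}\quad 1-\sigma_k^2=\prod_{\ell<k}a_\ell^2
\end{equation}
and $Z_k\sim N(0,I)$ is independent of $X$. Any noise levels
$0=\sigma_0<\sigma_1<\dots<\sigma_K<1$ can be realized in this way, by taking
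\begin{equation}\label{eq:levels}
b_k^2=\frac{\sigma_{k+1}^2-\sigma_k^2}{1-\sigma_k^2}.
\end{equation}
We abbreviate $H_k=-\nabla^2\log p_k$.

\subsection{Proof of Theorem~\ref{thm:slc}}\label{sec:proofslc}

After rescaling (Appendix~\ref{app:rescale}), we may assume that $m=1$ and
$M=\kappa$. There are then three steps.
\begin{enumerate}
\item[(1)] \underline{Coupling:} we analyze a single noising step.
\item[(2)] \underline{Doubling:} we fix the noise levels and read off the
condition numbers.
\item[(3)] \underline{Stability:} we add up the errors of the $K+1$ calls to
the sampler.
\end{enumerate}

\subsubsection{Contraction and spectral control}

\begin{lemma}[One noising step]\label{lem:key}
In the model~\eqref{eq:step}, suppose that $U$ has a $(1,L)$-SLC density for
some finite $L$. Then, for all $v,v'\in\R^d$:
\begin{enumerate}
\item[(a)] $\Wass\big(P(\cdot\mid v),P(\cdot\mid v')\big)\le a\|v-v'\|$;
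\item[(b)] $I\preceq H_V(v)\preceq b^{-2}I$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:key}. Part (a) is the coupling, and part
(b) follows from it by taking means.

\subsubsection{Forward trajectory with doubling noise}

Choose
\[
K=1+\lfloor\log_2\kappa\rfloor
\qquad\text{and}\qquad
(\sigma_1^2,\sigma_2^2,\dots,\sigma_K^2)
=\big(2^{-K},\,2^{-K+1},\,\dots,\,\tfrac12\big).
\]
Lemma~\ref{lem:key}(b), applied to the representation~\eqref{eq:oneshot},
gives
\begin{equation}\label{eq:marginals}
I\preceq H_k\preceq\sigma_k^{-2}I\qquad\text{for }k=1,\dots,K.
\end{equation}
In particular, the terminal law $p_K$ is $(1,2)$-SLC.

We next check that $0\preceq H_k-I\preceq b_k^{-2}I$ for $0\le k<K$. For
$k=0$, this holds because $I\preceq H_0\preceq\kappa I$ and
$b_0^{-2}=2^K>\kappa$. For $k\ge1$, substituting
$\sigma_{k+1}^2=2\sigma_k^2$ in~\eqref{eq:levels} gives
$b_k^{-2}=\sigma_k^{-2}-1$, so the claim is~\eqref{eq:marginals}. The backward
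identity~\eqref{eq:backward} now yields
\begin{equation}\label{eq:conditionals}
b_k^{-2}I\;\preceq\;-\nabla_u^2\log p_{k\mid k+1}(u\mid y)\;\preceq\;
2b_k^{-2}I\qquad\text{for all }u,y\in\R^d.
\end{equation}
This proves the first assertion of the theorem.

\subsubsection{Backward error propagation}

Write $qQ$ for the law obtained by applying a Markov kernel $Q$ to a law $q$.

\begin{lemma}[Errors add]\label{lem:error}
Let $D\in\{\TV,\KL,\Wass\}$, and let $P,Q$ be Markov kernels such that
$D(Q(\cdot\mid y),P(\cdot\mid y))\le\delta$ for all $y$. If $D=\Wass$, assume
also that $\Wass(P(\cdot\mid y),P(\cdot\mid y'))\le\|y-y'\|$ for all $y,y'$.
Then, for any laws $q$ and $\pi$,
\[
D(qQ,\pi P)\le\delta+D(q,\pi).
\]
\end{lemma}

The routine verification is in Appendix~\ref{app:error}.

\subsubsection{Combining the pieces}

Run the black box with tolerance $\delta=\varepsilon/(K+1)$, first on $p_K$,
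and then on $p_{k\mid k+1}(\cdot\mid y)$ for $k=K-1,\dots,0$, where $y$ is
the preceding output. The cost is bounded by~\eqref{eq:cost}. Every
sub-problem is $(\alpha,2\alpha)$-SLC with $\alpha=1$ or
$\alpha=b_k^{-2}\ge1$. In the Wasserstein case, each call is therefore
$\delta$-accurate in the unscaled distance $\Wass$.

Let $q_k$ be the law of the output at level $k$, so that
$D(q_K,p_K)\le\delta$. By~\eqref{eq:marginals} and the hypothesis on $p_0$,
Lemma~\ref{lem:key}(a) applies with $(U,V)=(Y_k,Y_{k+1})$ for every $k<K$.
Thus each kernel $p_{k\mid k+1}$ satisfies the extra assumption in
Lemma~\ref{lem:error}. For all three distances, we obtain
$D(q_k,p_k)\le\delta+D(q_{k+1},p_{k+1})$. Summing over $k$ gives
$D(q_0,p)\le(K+1)\delta=\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}\label{sec:proofmulti}

For $k\ge1$, we have $1/2\le\sigma_k^2<1$ and
$\lambda_k=4B_k(1-\sigma_k^2)$. Applying~\eqref{eq:forward} to the
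representation~\eqref{eq:oneshot} gives
\[
H_k(y)=\frac{1}{\sigma_k^2}I-\frac{1-\sigma_k^2}{\sigma_k^4}\cov(X\mid Y_k=y),
\qquad\text{so that}\qquad
(1-\lambda_k)I\preceq H_k\preceq2I.
\]
Hence $p_K$ is $(\frac12,2)$-SLC. Since $a_k^2/b_k^2=2\lambda_k+2$, the
identity~\eqref{eq:backward} shows that $p_{k\mid k+1}$ is
$(\lambda_k+3,\,2\lambda_k+4)$-SLC. Solve these $K$ sub-problems with
tolerance $\varepsilon/K$, and add the errors by Lemma~\ref{lem:error}. \qed

\section{Discussion}

The proof shows where the logarithm in Theorem~\ref{thm:slc} comes from. With
$m=1$, the smoothness of the target permits a first step to noise variance
about $1/\kappa$. From then on the noise supplies its own smoothness, which
permits doubling. Strong log-concavity lets us stop at variance $1/2$.

Little is lost by giving up the sharp upper Hessian bound. Take a Gaussian
target on $\R^2$ with precision matrix $\mathrm{diag}(1,\kappa)$, and any
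stepsizes. Then $p_k$ has precision $\mathrm{diag}(1,h_k)$, where
$h_0=\kappa$ and $h_{k+1}=h_k/(a_k^2+b_k^2h_k)\ge1$. By~\eqref{eq:backward},
the $k$th backward conditional has condition number
$a_k^2+b_k^2h_k=h_k/h_{k+1}$. The terminal law has condition number $h_K$, so
the $K+1$ condition numbers multiply to $\kappa$. If each is at most $2$,
then $K+1\ge\log_2\kappa$. In the worst case, the doubling schedule is
therefore within two sub-problems of the best trajectory of the
form~\eqref{eq:path}.

{\small
\begin{thebibliography}{99}

\bibitem[Becker et~al.(2026)]{Bec26}
C.~Becker, T.~Kargin, K.~Hassibi, A.~Ozdaglar, and P.~A. Parrilo.
Elliptic sampling: Optimal interpolant schedules for Gaussians and beyond.
arXiv:2611.18542, 2026.

\bibitem[Brascamp and Lieb(1976)]{BL76}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems,
including inequalities for log concave functions, and with an application to
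the diffusion equation.
\emph{Journal of Functional Analysis}, 22:366--389, 1976.

\bibitem[Chen et~al.(2022)]{CCSW22}
Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono.
Improved analysis for a proximal algorithm for sampling.
In \emph{Conference on Learning Theory}, 2022. arXiv:2202.06386.

\bibitem[Efron(2011)]{Efr11}
B.~Efron. Tweedie's formula and selection bias.
\emph{Journal of the American Statistical Association}, 106:1602--1614, 2011.

\bibitem[Eldan and Lee(2018)]{EL18}
R.~Eldan and J.~R. Lee.
Regularization under diffusion and anticoncentration of the information
content. \emph{Duke Mathematical Journal}, 167:969--993, 2018.

\bibitem[Helffer and Sj\"ostrand(1994)]{HS94}
B.~Helffer and J.~Sj\"ostrand.
On the correlation for Kac-like models in the convex case.
\emph{Journal of Statistical Physics}, 74:349--409, 1994.

\bibitem[Huang et~al.(2024)]{Hua24}
X.~Huang, D.~Zou, H.~Dong, Y.~Zhang, Y.-A. Ma, and T.~Zhang.
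Reverse transition kernel: A flexible framework to accelerate diffusion
inference. In \emph{Advances in Neural Information Processing Systems}, 2024.
arXiv:2405.16387.

\bibitem[Khudiakova et~al.(2024)]{KMP24}
K.~A. Khudiakova, J.~Maas, and F.~Pedrotti.
$L^\infty$-optimal transport of anisotropic log-concave measures and
exponential convergence in Fisher's infinitesimal model.
arXiv:2402.04151, 2024.

\bibitem[Lee et~al.(2021)]{LST21}
Y.~T. Lee, R.~Shen, and K.~Tian.
Structured logconcave sampling with a restricted Gaussian oracle.
In \emph{Conference on Learning Theory}, 2021.
Corrected version: arXiv:2010.03106.

\bibitem[Liu(2026)]{Liu26}
J.~Liu. Smoothed score queries and the complexity of sampling.
arXiv:2605.27769, 2026.

\bibitem[Roberts and Tweedie(1996)]{RT96}
G.~O. Roberts and R.~L. Tweedie.
Exponential convergence of Langevin distributions and their discrete
approximations. \emph{Bernoulli}, 2:341--363, 1996.

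\bibitem[Song and Ermon(2019)]{SE19}
Y.~Song and S.~Ermon.
Generative modeling by estimating gradients of the data distribution.
In \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem[Wainwright(2026)]{Wai26}
M.~J. Wainwright. Fast score-based sampling via log-concave reductions.
In \emph{Conference on Learning Theory}, PMLR 336:6592--6621, 2026.
arXiv:2512.24152.

\end{thebibliography}
}

\appendix

\section{Auxiliary results for Theorem~\ref{thm:slc}}

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

We use the following textbook fact. If $\pi\propto e^{-f}$ is a probability
density and $\nabla f$ is Lipschitz, then the Langevin equation
$dU_t=-\nabla f(U_t)\,dt+\sqrt2\,d\beta_t$, driven by a Brownian motion
$\beta$, has a unique strong solution, and $U_0\sim\pi$ implies $U_t\sim\pi$
for all $t$ \citep[see][Theorem~2.1]{RT96}.\footnote{The reference takes
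$f\in C^2$. To remove this restriction, mollify $f$ with a symmetric kernel.
The potentials and their gradients converge uniformly, so the densities
converge in total variation, and the solutions converge by Gr\"onwall's
inequality.}

\paragraph{Proof of part (a):}
We have $P(u\mid v)\propto\exp\{-g(u)+a\langle u,v\rangle/b^2\}$, where
$g(u)=-\log p_U(u)+a^2\|u\|^2/(2b^2)$. By~\eqref{eq:backward}, the Hessian of
$g$ is bounded and satisfies $\nabla^2g\succeq b^{-2}I$.

Let $U_t$ and $U_t'$ be the Langevin diffusions for $P(\cdot\mid v)$ and
$P(\cdot\mid v')$, each started from its own target and both driven by the
same Brownian motion. The noise cancels in the difference
$\Delta_t=U_t-U_t'$, which therefore solves
\[
\dot\Delta_t=-\big(\nabla g(U_t)-\nabla g(U_t')\big)+\frac{a}{b^2}(v-v').
\]
Put $r=a\|v-v'\|$. Strong convexity of $g$ and the Cauchy--Schwarz inequality
give
\[
\frac{d}{dt}\|\Delta_t\|^2
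\le\frac{2r\|\Delta_t\|-2\|\Delta_t\|^2}{b^2}
\le\frac{r^2-\|\Delta_t\|^2}{b^2},
\]
and hence $\|\Delta_t\|^2\le r^2+e^{-t/b^2}\|\Delta_0\|^2$. At every time
$t$, the pair $(U_t,U_t')$ is a coupling of the two conditional laws. Thus
\[
\Wass^2\big(P(\cdot\mid v),P(\cdot\mid v')\big)
\le r^2+e^{-t/b^2}\,\E\|\Delta_0\|^2.
\]
Both laws have Gaussian tails, so $\E\|\Delta_0\|^2$ is finite. Letting
$t\to\infty$ proves (a).

\paragraph{Proof of part (b):}
The means of two laws differ by at most their $\Wass$ distance. So (a) shows
that $\mu$ is $a$-Lipschitz. By~\eqref{eq:forward}, its Jacobian is symmetric
and positive semidefinite, and therefore $0\preceq\nabla\mu\preceq aI$.
Substituting in~\eqref{eq:forward} gives
\[
I=\frac{1-a^2}{b^2}\,I\;\preceq\;H_V\;\preceq\;\frac1{b^2}\,I,
\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem:error}}\label{app:error}

For $\KL$, data processing and the chain rule give
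\[
\KL(qQ,\pi P)\le\KL(q,\pi)
+\E_{y\sim q}\,\KL\big(Q(\cdot\mid y),P(\cdot\mid y)\big)
\le\KL(q,\pi)+\delta.
\]
For $\TV$ and $\Wass$, use the triangle inequality
$D(qQ,\pi P)\le D(qQ,qP)+D(qP,\pi P)$. The first term is at most $\delta$, by
joint convexity of $\TV$ and of $\Wass^2$. It remains to see that the second
is at most $D(q,\pi)$. For $\TV$, this is data processing. For $\Wass$, let
$(Y,Y')$ be any coupling of $q$ and $\pi$. Joint convexity gives
\[
\Wass^2(qP,\pi P)\le\E\,\Wass^2\big(P(\cdot\mid Y),P(\cdot\mid Y')\big)
\le\E\|Y-Y'\|^2,
\]
and we take the infimum over couplings. \qed

\subsection{Rescaling argument}\label{app:rescale}

The vector $\sqrt m\,X$ is $(1,\kappa)$-SLC. We sample from its law and divide
the output by $\sqrt m$. This leaves $\TV$ and $\KL$ unchanged, and turns a
bound on $\Wass$ into the same bound on $\sqrt m\,\Wass$.

The trajectory can also be made to start at $X$ itself. Let $\widetilde Y_k$
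be the trajectory from $\sqrt m\,X$, and set $c_0=\sqrt m$ and
$c_{k+1}=(a_k^2c_k^2+b_k^2)^{1/2}$. Then $Y_k=\widetilde Y_k/c_k$ has the
form~\eqref{eq:path}, with $Y_0=X$ and stepsizes $a_kc_k/c_{k+1}$. The
sub-problems of the two trajectories differ by dilations. They therefore have
the same condition numbers, and a score query for one answers a score query
for the other.

\section{Proof of Corollary~\ref{cor:length}}\label{app:length}

A potential function replaces the division into epochs used by \citet{Wai26}.
We may assume that $B>0$, since otherwise $K=1$ works. Let
$u_k=4B\prod_{\ell<k}a_\ell^2$, so that $u_1=2B$ and $\lambda_k\le u_k$. The
function $\Phi(u)=2u+3\ln u$ is increasing and concave, and
by~\eqref{eq:adaptive},
\[
u_k-u_{k+1}=\frac{u_k}{2\lambda_k+3}\ge\frac{u_k}{2u_k+3}
=\frac{1}{\Phi'(u_k)}.
\]
Concavity then gives $\Phi(u_{k+1})\le\Phi(u_k)-1$. If $\lambda_k>1/2$, then
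$u_k>1/2$, and so
\[
k\le1+\Phi(2B)-\Phi(1/2)=4B+3\ln(4B)\le7B+2,
\]
where the last step uses $\ln B\le B-1$. The first index $K$ with
$\lambda_K\le1/2$ therefore satisfies $K\le7B+3\le7(1+B)$. \qed

\end{document}
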